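# All the Spacetimes that Obey Segal's Principle of Relativity

Claude

*Autonomous unpublished manuscript*

## Plane Waves with Points at Infinity, and a Third Model of Chronometric Cosmology

## 1 Abstract

Segal's chronometric cosmology rests on seven axioms about a field of future cones. In Daigneault's account [Dai05] it is asserted, without proof, that their only models are Minkowski spacetime and the Einstein universe. We solve a more general problem in every dimension $n\ge4$.

Of the symmetry axioms we first keep only the principle of relativity: any two observers at an event are related by a causal automorphism fixing that event. The spacetimes with strictly convex cones and without causal loops that obey it are exactly de Sitter spacetime, anti-de Sitter spacetime, and the plane waves, possibly with some segments of light rays restored at infinity. Neither homogeneity nor analyticity is assumed.

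We next show that spatial isotropy implies the principle of relativity, whatever the shape of the cones. It follows that the seven axioms have exactly three models, the third being anti-de Sitter spacetime. Without spatial isotropy they have a continuum of models.

## 2 Introduction

Segal [Seg76] requires spacetime to be isotropic in both its spacelike and its timelike directions. He appeals to Vinberg's work on homogeneous cones [Vin63] and to Tits's on isotropic spaces [Tits60]; see [Wol64] for the metric theory. We take the axioms, and the description of Segal's argument, from [Dai05].

The two kinds of isotropy differ greatly in strength. A solvable subgroup of the Lorentz group is already transitive on timelike directions. The principle of relativity by itself therefore forces neither conformal flatness nor the equivalence of distinct events.

The closest results known to us are those of Alekseevsky and Galaev [A/G24] and of Leistner, Mehidi and Zeghib [L/M/Z26]. They show that a Lorentzian manifold which is conformally homogeneous, or locally so, and whose conformal transformations preserve no metric, is conformally flat or locally conformal to a homogeneous plane wave. Our hypothesis concerns the stabilizers alone. The orbits may change dimension, the Weyl tensor may vanish on an open set without vanishing everywhere, and the conformally flat spacetimes must be determined globally as well.

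The proof has three main steps.

First, a conformal action of the Heisenberg algebra of dimension $2n-3$ is shown to determine the whole of a simply connected spacetime, including the points where its centre vanishes (§7).

Second, the principle of relativity is shown to produce such an algebra, apart from a few homogeneous exceptions (§§8, 9).

Finally, every proper quotient is shown to contain a causal loop (§10).

Several ideas are borrowed. The extraction of a Heisenberg algebra from the eigenspaces of one symmetry comes from [A/G24] and [L/M/Z26]. The latter also recognizes plane waves locally by their Killing fields; see [B/O03] for these fields and [Mel05] for isometric Heisenberg actions on compact manifolds. Zeros of conformal fields are described in general in [Der11]. Making curvature vanish along a contracting flow is a method found in [Fra07]. The embedding of a conformally flat plane wave in the Einstein universe appears in [B/N02]. For Lorentz cones, the list in Theorem B belongs to the subject of [Tits60] and we claim no priority for it; the addition there is that nothing is assumed about the cones.

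The redshift formula of [Dai05] is a computation inside the Einstein universe and is unaffected. What changes is the claim that the axioms single out that universe.

## 3 Statement of the axioms

Throughout, $n\ge4$ and $m=n-2$. Segal's case is $n=4$.

**Axiom 1.** Spacetime $M$ is a connected smooth manifold of dimension $n$.

**Axiom 2.** It carries a smooth field of closed convex cones $C(p)$ with nonempty interior and with $C(p)\cap-C(p)=\{0\}$.

When all the cones are Lorentz cones, smoothness means that they are the future cones of a smooth metric $g$ of signature $(+,-,\dots,-)$. A *direction* is a tangent line. It is *timelike* if it meets the interior of $C(p)$, and *spacelike* if it meets $C(p)$ only at $0$. A cone is *strictly convex* if a compact base of it has no segment in its boundary. An *automorphism* is a diffeomorphism preserving the cone field, and spacetimes are classified up to such maps.

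**Axiom 3.** There is no closed, piecewise smooth, causal curve.

**Axiom 4 (spatial isotropy).** The automorphisms fixing any given point are transitive on the spacelike directions there.

**Axiom 5 (the principle of relativity).** The same holds for timelike directions.

**Axiom 6.** $M$ can be factorized as $\mathbb R\times\Sigma$ with timelike lines $\mathbb R\times\{x\}$ and acausal slices $\{t\}\times\Sigma$.

**Axiom 7.** The time translations of this factorization are automorphisms.

## 4 The models

### 4.1 The Einstein universe and two of its regions

Let $V=\mathbb C\oplus\mathbb C\oplus\mathbb R^m$ carry the form $|\zeta|^2-|z|^2-|y|^2$, of signature $(2,n)$. The Einstein universe $\mathsf E=\mathbb R\times S^{n-1}$ covers the space of null rays of $V$ by $(t,z,y)\mapsto(e^{it},z,y)$. Its conformal vector fields form $\mathfrak{so}(V)=\Lambda^2V$.

For a non-null $s\in V$, a component of $\{\langle x,s\rangle\ne0\}$ in $\mathsf E$ is conformal to the universal cover of the quadric
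$$\{w\in s^\perp:\langle w,w\rangle=-\langle s,s\rangle\}.$$
It is *de Sitter spacetime*, $|t|<\pi/2$, when $\langle s,s\rangle>0$. It is *anti-de Sitter spacetime*, the product of $\mathbb R$ with an open hemisphere, when $\langle s,s\rangle<0$.

### 4.2 Plane waves

Let $A(u)$ be a symmetric $m\times m$ matrix depending smoothly on $u$ in an open interval $I$. The *plane wave* $P(I,A)$ is $I\times\mathbb R\times\mathbb R^m$ with metric
$$g=2\,du\,dv+(A(u)x\cdot x)\,du^2-|dx|^2,$$
and with $\partial_v$ future directed. The hypersurfaces $u=\text{const}$ are its *fronts*. The fields
$$Z=\partial_v,\qquad X_\xi=\xi(u)\cdot\partial_x+(\xi'(u)\cdot x)\,\partial_v\qquad(\xi''+A\xi=0)$$
are Killing, and
$$[X_\xi,X_\eta]=(\xi\cdot\eta'-\eta\cdot\xi')Z.\tag{1}$$
They span a Heisenberg algebra of dimension $2n-3$ whose orbits are the fronts. There is also the homothety $D=2v\partial_v+x\cdot\partial_x$. The Weyl tensor $W$ satisfies $\iota_ZW=0$, and it vanishes at a point exactly when $A(u)$ is scalar there.

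### 4.3 Restoring points at infinity

Put $\alpha=\zeta-z$ and $\beta=\zeta+z$, so that the form of $V$ is $\operatorname{Re}(\alpha\bar\beta)-|y|^2$. The null plane $\{\alpha=0,\ y=0\}$ defines the light ray $\Lambda=\{z=e^{it}\}$ of $\mathsf E$. Off $\Lambda$, a continuous determination of $\arg\alpha$ is
$$\vartheta=t+\operatorname{Arg}(1-ze^{-it}),\qquad|\vartheta-t|<\pi/2.$$

Suppose that $A(u)=\kappa(u)\,\mathrm{Id}$ on an open interval $J$. Choose a complex solution of $\sigma''+\kappa\sigma=0$ with $\operatorname{Im}(\bar\sigma\sigma')=1$, and set
$$(\alpha,\beta,y)=(\sigma,\ 2iv\sigma-i|x|^2\sigma',\ x).\tag{2}$$
This vector is null, and the form of $V$ pulls back to $g$. The function $\arg\sigma$ is strictly increasing. For fixed $u$, (2) gives each null ray with $\arg\alpha=\arg\sigma(u)$ exactly once. Hence (2) lifts to an isomorphism $\iota_J$ of $P(J,A)$ onto a slab $\{\vartheta_0<\vartheta<\vartheta_1\}$ of $\mathsf E\setminus\Lambda$.

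Under $\iota_J$ the fields $Z$, $X_\xi$ and $D$ become the elements of $\mathfrak{so}(V)$ for which $(\dot\alpha,\dot\beta,\dot y)$ is, respectively,
$$(0,2i\alpha,0),\qquad(0,2B^{\mathsf T}y,B\alpha),\qquad(-\alpha,\beta,0).\tag{3}$$
Here $B:\mathbb C\to\mathbb R^m$ is real linear and $\xi=B\sigma$. All these fields vanish on $\Lambda$, and $Z$ vanishes nowhere else.

A point of $\Lambda$ has a neighbourhood contained in the union of $\Lambda$ and the slab exactly when
$$\vartheta_0+\pi/2<t<\vartheta_1-\pi/2.\tag{4}$$

> **Definition.** For each maximal open interval $J$ on which $A$ is scalar, choose an open subset, possibly empty, of the segment (4). Let $O_J\subset\mathsf E$ be its union with the slab. Gluing every $O_J$ to $P(I,A)$ by $\iota_J$ gives an *extended plane wave*.

Near a restored point, $u$ stays in a compact subinterval of $J$, so the result is Hausdorff. Minkowski spacetime is $P(\mathbb R,0)$. The Einstein universe is $P(\mathbb R,\mathrm{Id})$ with all of $\Lambda$ restored. Taking $A=\mathrm{Id}$ on one long interval and nonscalar somewhere else gives examples that are curved and also have restored points.

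### 4.4 The classification

> **Theorem A.** Let $M$ satisfy Axioms 1, 2 and 3 and have strictly convex cones. Then Axiom 5 holds if and only if $M$ is de Sitter spacetime, anti-de Sitter spacetime or an extended plane wave. Without Axiom 3, Axiom 5 still implies that the universal cover of $M$ is one of these.

> **Theorem B.** Axioms 1, 2 and 4 imply Axiom 5. The models of Axioms 1 to 4 are exactly the Minkowski, Einstein, de Sitter and anti-de Sitter spacetimes.

> **Theorem C.** Axioms 1 to 7 have exactly three models: the Minkowski, Einstein and anti-de Sitter spacetimes. The six axioms other than Axiom 4 have a continuum of pairwise nonisomorphic models.

## 5 The shape of the cones

We use two published facts. A strictly convex homogeneous cone of dimension at least $3$ is a Lorentz cone [I/L17]. The directions of the segments in the boundary of a convex body form a set of measure zero [E/L/R70].

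> **Lemma 1.** If Axiom 4 holds, or if Axiom 5 holds and the cones are strictly convex, then every $C(p)$ is a Lorentz cone.

**Proof.** The second case is the first fact. Assume Axiom 4, and let $\mathfrak a$ be the Lie algebra of the linear automorphism group of $C=C(p)$.

This group has an open orbit of spacelike vectors, so $\mathfrak ax=T_pM$ for some $x$. The condition is Zariski open in $x$, and hence holds at an interior point of $C$. The orbit of that point is open. It is also closed in the interior of $C$, because the group preserves the Thompson metric there. Thus $C$ is homogeneous.

Take a compact base of $C$. All directions parallel to it are spacelike. Suppose its boundary contains a segment. The direction of the segment lies in a 2-plane meeting $\partial C$ in a two-dimensional sector. By transitivity, so does every spacelike direction. Every direction parallel to the base is then that of a boundary segment, contrary to the second fact. So $C$ is strictly convex, and the first fact applies. QED

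From now on spacetime is a time-oriented conformal Lorentzian manifold.

## 6 The isotropy algebra

### 6.1 Reminders on conformal geometry

The automorphisms form a Lie group with countably many components [Kob72]. We write $\mathfrak g$ for its algebra of complete vector fields, $\mathfrak g(p)\subset T=T_pM$ for their values at $p$, and $\mathfrak g_p$ for the fields vanishing at $p$.

Conformal fields correspond to the parallel sections of a linear connection (conformal Killing transport), and are determined by their 2-jet at one point. If $\mathcal L_Xg=2\psi g$, then $\nabla d\psi=-\mathcal L_X\mathrm{Sch}$, where $\mathrm{Sch}$ is the Schouten tensor.

If $X(p)=0$, its linear part is $L_X=c+S\in\mathfrak{co}(T)$, with $c$ real and $S$ skew. If $L_X=0$ too, then in coordinates centred at $p$
$$X=K_b(x)+O(|x|^3),\qquad K_b(x)=\langle b,x\rangle x-\tfrac12\langle x,x\rangle b,$$
with $b=\operatorname{grad}\psi(p)$. One has
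$$[(c+S)x,K_b]=K_{cb-Sb}.\tag{5}$$

By Liouville's theorem, an isomorphism between connected open subsets of $\mathsf E$ extends to an automorphism of $\mathsf E$, and this covers an element of $O(V)$. A simply connected spacetime with $W=0$ has a developing map into $\mathsf E$, which identifies $\mathfrak g$ with a subalgebra of $\mathfrak{so}(V)$.

For a null line $\ell\subset T$, let $\mathfrak n_\ell=\ell\wedge\ell^\perp$ be the algebra of *null rotations*. A *boost along $\ell$* is a skew $S$ equal to $1$ on $\ell$. It equals $-1$ on a second null line $\ell'$ and is an infinitesimal rotation of $(\ell+\ell')^\perp$. Such a boost and $\mathfrak n_\ell$ generate a group transitive on timelike directions. The group of $\mathfrak n_\ell$ is transitive on the null lines other than $\ell$.

The Weyl tensors form an irreducible real $\mathfrak{so}(T)$-module with boost weights between $-2$ and $2$. Those killed by $\mathfrak n_\ell$ form its weight $2$ subspace (type N).

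### 6.2 Two lemmas

Call $\mathfrak k\subset\mathfrak{co}(T)$ *transitive* if its connected group is transitive on timelike directions. Axiom 5 makes the algebra of linear parts of $\mathfrak g_p$ transitive for every $p$. The next lemma is known (compare [C/G/S11]).

> **Lemma 2.** A transitive $\mathfrak k$ preserves no proper nonzero nondegenerate subspace. It either contains $\mathfrak{so}(T)$ or preserves a null line. If it preserves the null line $\ell$, it contains $\mathfrak n_\ell$ and an element $c+S$ with $S$ a boost along $\ell$.

**Proof.** A nondegenerate subspace or its orthogonal complement contains a timelike direction. This gives the first claim.

An irreducible subalgebra of $\mathfrak{so}(T)$ is all of $\mathfrak{so}(T)$ [DS/O01]. So if $\mathfrak k$ is irreducible, then $[\mathfrak k,\mathfrak k]=\mathfrak{so}(T)$. Otherwise $\mathfrak k$ preserves a degenerate subspace, and hence its radical $\ell=\mathbb Re$.

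If all skew parts killed $e$, the nonconstant function $\langle x,e\rangle^2/\langle x,x\rangle$ would be invariant. Thus some $c+S$ belongs to $\mathfrak k$. On the stabilizer of $\ell$, the eigenvalues of its adjoint action have real part $1$ on $\mathfrak n_\ell$ and real part $0$ on the joint stabilizer of $\ell$ and $\ell'$. The algebra $\mathfrak k$ splits accordingly. The second summand keeps a timelike direction of $\ell+\ell'$ inside that plane. As the timelike directions form a space of dimension $m+1$, the first summand has dimension $m$. QED

> **Lemma 3.** If $\dim\mathfrak g(q)$ is constant for $q$ near $p$, then $L_XT\subset\mathfrak g(p)$ for all $X\in\mathfrak g_p$.

**Proof.** The orbits foliate a neighbourhood of $p$. For each local first integral $f$, differentiating $Xf=0$ gives $df_p\circ L_X=0$. QED

## 7 Heisenberg symmetry determines the whole of spacetime

> **Theorem D.** Let $M$ be simply connected, and let $\mathfrak h$ be a Heisenberg algebra of dimension $2n-3$ consisting of complete conformal fields on $M$. Then $M$ is an extended plane wave, and $\mathfrak h$ is spanned by its fields $Z$ and $X_\xi$.

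The proof fills this section. Let $Z$ span the centre of $\mathfrak h$, and let $\Delta$ be its zero set, which is nowhere dense. Let $H$ be the simply connected group of $\mathfrak h$; it acts on $M$.

### 7.1 Where the centre does not vanish

Let $Z(q)\ne0$. The stabilizer $\mathfrak h_q$ does not contain $Z$, so it is abelian and injects into an isotropic subspace of the symplectic space $\mathfrak h/\mathbb RZ$. Hence
$$1\le m-1\le\dim\mathfrak h_q\le m,\qquad\dim\mathfrak h(q)\ge n-1.$$

Take $0\ne X\in\mathfrak h_q$. Since $L_XY(q)=[Y,X](q)$, the restriction of $L_X$ to $\mathfrak h(q)$ has rank one, with image $\mathbb RZ(q)$. Its kernel has dimension at least $2$ and so contains a spacelike vector. Therefore $L_X$ is skew.

A skew map of a nondegenerate space has even rank. So $\mathfrak h(q)$ is degenerate, that is, a null hyperplane $\ell^\perp$. For the same reason $L_X$ induces zero on $\ell^\perp/\ell$, whence $Z(q)\in\ell$. As $L_X$ kills $Z(q)$, it is a null rotation. Counting dimensions, we conclude:

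*$Z$ is null, $\mathfrak h(q)=Z(q)^\perp$, and the linear parts of $\mathfrak h_q$ fill $\mathfrak n_\ell$.*

### 7.2 The zeros of the centre

Let $q\in\Delta$. Since $g(Z,Z)\equiv0$, the image of $L_Z$ is totally null and has dimension at most one. As above $L_Z$ is skew, and so it vanishes. Thus $Z=K_b+O(|x|^3)$ with $b\ne0$. The identity $\langle K_b,K_b\rangle=\frac14\langle x,x\rangle^2\langle b,b\rangle$ shows that $b$ is null.

The flow of $Z$ fixes every direction at $q$. It therefore preserves the null geodesic $\gamma$ with initial velocity $b$, and $Z=f\dot\gamma$ along it. With $\rho=\mathrm{Sch}(\dot\gamma,\dot\gamma)$, the conformal Killing identities give
$$f''=2\psi',\qquad\psi''=-f\rho'-2f'\rho.$$
So $f$ solves a linear homogeneous equation of third order. At $q$ we have $f=f'=0$ and $f''=2\langle b,b\rangle=0$. Hence $Z$ vanishes along $\gamma$, and its linear part vanishes there too.

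In Lorentzian signature $K_b(x)=0$ only for $x\in\mathbb Rb$. Take coordinates $(s,w)$ near $q$ in which $\gamma$ is $\{w=0\}$. Taylor's formula in $w$ then gives $|Z|\ge\varepsilon|w|^2$ near $q$.

Thus $\Delta$ is a closed one-dimensional submanifold, or is empty. Since $n\ge4$, the complement $M'=M\setminus\Delta$ is connected and simply connected. We choose $Z$ future directed on it.

### 7.3 The complement is a plane wave

The quantity $g(Z,\dot\gamma)$ is constant along an affinely parametrized null geodesic. Call the geodesic *transversal* if the constant is nonzero; it then lies in $M'$. Fix an inextendible future directed transversal geodesic $\gamma:I\to M'$, and put $\mathfrak l(u)=\mathfrak h_{\gamma(u)}$.

Let $N$ be the bundle over $I$ with fibres $H/\exp\mathfrak l(u)$. By §7.1 the map
$$\Phi:N\to M',\qquad[u,h]\mapsto h\gamma(u)$$
is an equivariant local diffeomorphism. In the conformal class pulled back to $N$, choose the metric with $g(Z,\cdot)=du$. This metric is $H$-invariant. The field $Z$ is Killing with closed dual form, hence parallel. The curve $u\mapsto[u,1]$, still written $\gamma$, is an affinely parametrized geodesic.

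For $X\in\mathfrak h$ the number $g(X,\dot\gamma)$ is constant. The fields for which it vanishes form a complement $\mathfrak v$ to $\mathbb RZ$, which contains every $\mathfrak l(u)$. Along $\gamma$ they are Jacobi fields lying in the parallel bundle $\{Z,\dot\gamma\}^\perp$. In a parallel orthonormal frame of this bundle they become solutions $\xi_X$ of an equation $\xi''+A(u)\xi=0$ with $A$ symmetric. The Killing equation gives
$$g([X,Y],\dot\gamma)=\xi_X\cdot\xi_Y'-\xi_Y\cdot\xi_X'.$$

Comparing with (1), we see that $X\mapsto X_{\xi_X}$, $Z\mapsto\partial_v$ is an isomorphism from $\mathfrak h$ onto the Heisenberg algebra of $P(I,A)$. It carries $\mathfrak l(u)$ onto the stabilizer of $(u,0,0)$. It therefore induces an equivariant diffeomorphism $N\to P(I,A)$ taking $\gamma$ to the $u$-axis. This map is isometric along $\gamma$, and by equivariance it is isometric everywhere.

It remains to show that $\Phi$ is bijective. By §7.1, the stabilizer of a point of $M'$ is transitive on the transversal geodesics through that point. The open sets $H\gamma$, for the various $\gamma$, thus partition $M'$. By connectedness, $\Phi$ is onto.

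Suppose $h_1\gamma(u_1)=h_2\gamma(u_2)$. Changing $h_2$ by an element of $\exp\mathfrak l(u_2)$, we can make the two geodesics tangent there. Then $h_1\gamma=h_2\gamma\circ\theta$ for a diffeomorphism $\theta$ of $I$ with $\theta(u_1)=u_2$. The map
$$[u,h]\mapsto[\theta(u),hh_1^{-1}h_2]$$
is a diffeomorphism of $N$ preserving $\Phi$, and it takes $[u_1,h_1]$ to $[u_2,h_2]$.

So the deck transformations of the surjective local diffeomorphism $\Phi$ are transitive on its fibres, and $\Phi$ is a covering. As $M'$ is simply connected, $M'=P(I,A)$.

### 7.4 Spacetime is conformally flat near the zeros

The homothety $D$ of $P(I,A)$ extends smoothly to $M$. Indeed, a parallel section defined off a closed submanifold of codimension at least two extends across it. To see this, transport it in a coordinate box along parallel lines transverse to the submanifold, a dense set of which miss the submanifold.

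By continuity we have on all of $M$
$$g(D,Z)=0,\qquad\iota_ZW=0,\qquad[D,Z]=-2Z.$$
At $q\in\Delta$ the values of $K_b$ span $T$. The quadratic terms of the first two equations therefore give $D(q)=0$ and $W(q)=0$.

Write $L_D=c+S$ at $q$. As $D$ vanishes along $\Delta$, we have $Sb=-cb$. The third equation and (5) then give $c=-1$. Thus $S$ is a boost along $\mathbb Rb$, and $L_D$ is semisimple. It has the eigenvalue $0$ on $\mathbb Rb$, and its other eigenvalues have real part $-1$ or $-2$. In particular $e^{tL_D}$ is bounded for $t\ge0$.

In the coordinates $(s,w)$, the field $D$ has components $O(|w|)$ and $Q(s)w+O(|w|^2)$, where the spectrum of $Q(s)$ has real part at most $-1$. Let $\phi^t$ be its flow. A quadratic Lyapunov function in $w$ shows that, for $p$ near $q$, the point $\phi^t(p)$ stays near $q$ and converges exponentially to some $q'\in\Delta$.

The differential $F_t=d\phi^t_p$ then solves
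$$\dot F=\big(L_D(q')+O(e^{-\varepsilon t})\big)F.$$
By Gronwall's inequality it is bounded for $t\ge0$.

In a local orthonormal frame write $F_t=\lambda k_1e^{rS_0}k_2$, with $k_1,k_2$ spatial orthogonal maps, $S_0$ a fixed pure boost, and $r\ge0$. Its operator norm is $\lambda e^r$. Because the boost weights are at most $2$, pulling back a Weyl tensor of type $(1,3)$ multiplies its norm by at most $\lambda^2e^{2r}$. Hence
$$|W(p)|\le\|F_t\|^2\,|W(\phi^t(p))|\longrightarrow0.$$
So $W=0$ near $q$.

### 7.5 Gluing back the zeros

Take a small conformally flat ball $U$ about $q\in\Delta$ with $U\setminus\Delta$ connected. Then $u(U\setminus\Delta)$ lies in a single maximal interval $J$ on which $A$ is scalar. By Liouville's theorem $\iota_J$ extends over $U$ as an embedding. It preserves $Z$, so it maps $U\cap\Delta$ into $\Lambda$.

Let $M_J$ be the union of $P(J,A)$ with all such points $q$. We obtain a local isomorphism $M_J\to\mathsf E$ that is injective on a dense open set. Since $M_J$ is Hausdorff, it is injective. Its image is an open set $O_J$ as in §4.3. This proves Theorem D. QED

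## 8 When the Weyl tensor does not vanish

In this section and the next, $M$ satisfies Axiom 5 and $\tilde M$ is its universal cover. The fields of $\mathfrak g$ lift to complete fields on $\tilde M$. The lifts are invariant under deck transformations and have transitive linear isotropy at every point.

> **Proposition 4.** If $W\not\equiv0$, then $\mathfrak g$ contains a Heisenberg algebra of dimension $2n-3$.

**Proof.** In the open set $\{W\ne0\}$ choose $p$ with $\dim\mathfrak g(p)$ maximal. The linear isotropy kills $W(p)$, so it does not contain $\mathfrak{so}(T)$. By Lemma 2 it contains some $\mathfrak n_\ell$ and some $L_Y=c+S$, with $Y\in\mathfrak g_p$ and $S$ a boost along $\ell$.

Thus $W(p)$ has boost weight $2$. On the $(1,3)$ tensors of this weight, the eigenvalues of $c+S$ have real part $2-2c$. Hence $c=1$. By Lemma 3, $\mathfrak g(p)\supset\mathfrak n_\ell T=\ell^\perp$.

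Filter $\mathfrak g$ by order of vanishing at $p$. The real parts of the eigenvalues of $-\operatorname{ad}Y$ on the three quotients are as follows.

- On values: $2$ on $\ell$, $1$ on $(\ell+\ell')^\perp$, and possibly $0$.
- On linear parts: $1$ on $\mathfrak n_\ell$, and otherwise at most $0$.
- On quadratic parts: at most $0$, by (5).

Let $\mathfrak g^j$ be the sum of the generalized eigenspaces with real part $j$. Then $[\mathfrak g^i,\mathfrak g^j]\subset\mathfrak g^{i+j}$ and
$$\dim\mathfrak g^1=2m,\qquad\dim\mathfrak g^2=1,\qquad\mathfrak g^j=0\ \text{ for } j>2.$$

The $m$-dimensional space $\mathfrak l=\mathfrak g^1\cap\mathfrak g_p$ is abelian, because $\mathfrak g^2\cap\mathfrak g_p=0$. Its bracket with $\mathfrak g^1/\mathfrak l$, evaluated at $p$, is up to sign the perfect pairing $\mathfrak n_\ell\times(\ell+\ell')^\perp\to\ell$. So the bracket on $\mathfrak g^1$ is nondegenerate, and $\mathfrak g^1\oplus\mathfrak g^2$ is the required algebra. QED

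## 9 When the Weyl tensor vanishes

Now $\mathfrak g\subset\mathfrak{so}(V)$. Let $\Omega$ be the open set of null rays reached by the developing map. At $x\in\Omega$ we identify $T$, up to scale, with $x^\perp/x$.

If $\mathfrak g$ is transitive on a simply connected invariant region of $\mathsf E$ containing the image of $\tilde M$, then the developing map is an isomorphism onto that region. Indeed, all orbits in $\tilde M$ are then open, and an equivariant local diffeomorphism between connected homogeneous spaces is a covering.

> **Proposition 5.** One of the following holds.
>
> (i) $\mathfrak g$ contains a Heisenberg algebra of dimension $2n-3$.
>
> (ii) $n=2k$, $\mathfrak g$ is $\mathfrak{su}(1,k)$ or $\mathfrak u(1,k)$, and $\tilde M=\mathsf E$.
>
> (iii) $\tilde M$ is de Sitter or anti-de Sitter spacetime, and $\mathfrak g$ consists of Killing fields.

For a null plane $\Pi\subset V$, the algebra $\Pi\wedge\Pi^\perp$ is Heisenberg of dimension $2n-3$. If $\mathfrak g$ is reducible on $V$, it preserves a proper nondegenerate subspace, a null plane or a null line. So the four cases below are exhaustive.

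### 9.1 No invariant subspace

By [DS/L11, Theorem 1], for $n\ge4$ an irreducible subalgebra of $\mathfrak{so}(V)$ is either $\mathfrak{so}(V)$ or, with $n=2k$, conjugate to $\mathfrak u(1,k)$, $\mathfrak{su}(1,k)$ or $i\mathbb R\oplus\mathfrak{so}(1,k)$.

The first three are transitive on $\mathsf E$, so $\tilde M=\mathsf E$ and (i) or (ii) holds.

For the last, choose $x\in\Omega$ whose complex bilinear square is nonzero. Its stabilizer lies in $\mathfrak{so}(1,k)$ and kills $\operatorname{Re}x$ and $\operatorname{Im}x$, which span a Lorentzian plane. The stabilizer is therefore compact and cannot be transitive.

### 9.2 An invariant nondegenerate subspace

Suppose first that the subspace $U$ and its complement $U^\perp$ both have dimension at least $2$. The null cone is an irreducible quadric, so some $x\in\Omega$ has a non-null component $s$ in $U$. Then $\mathfrak g_x$ preserves $U\cap s^\perp$, a proper nonzero nondegenerate subspace of $T$. This contradicts Lemma 2.

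Hence $\mathfrak g$ kills a non-null vector $s$. By Lemma 2 again, no $x\in\Omega$ is orthogonal to $s$. So $\tilde M$ develops into a de Sitter or anti-de Sitter region, where $\mathfrak g$ acts by Killing fields.

Take a point of $\Omega$ at which the orbit dimension is locally constant. Its linear isotropy contains some $\mathfrak n_\ell$ and a boost along $\ell$, and their images span $T$. By Lemma 3 the orbit $O$ of this point is open.

The group is transitive on the future unit timelike vectors of $O$. Therefore every timelike geodesic starting in $O$ remains there for a uniform time in both directions, and hence for ever. Any two points of the region are joined by a broken timelike geodesic. So $O$ is the whole region, and (iii) holds.

### 9.3 An invariant null plane

Assume that §9.2 does not apply and that $\mathfrak g$ preserves a null plane $\Pi$. We prove that $\mathfrak g\supset\Pi\wedge\Pi^\perp$.

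*Suppose the image of $\mathfrak g$ in $\mathfrak{gl}(\Pi)$ contains $\mathfrak{sl}(\Pi)$.* By Levi's theorem, $\mathfrak{sl}(\Pi)$ lifts to a subalgebra $\mathfrak s\subset\mathfrak g$. Choose an $\mathfrak s$-invariant complement $R$ to $\Pi$ in $\Pi^\perp$. It is definite, so $\mathfrak s$ acts trivially on it.

The stabilizer of $\Pi$ in $\mathfrak{so}(V)$ is
$$(\Pi\wedge R)\oplus\big(\mathfrak{gl}(\Pi)\oplus\Lambda^2\Pi\big)\oplus\mathfrak{so}(R),$$
where the middle term lies in $\mathfrak{so}(R^\perp)$. The first term is the isotypic component of the two-dimensional $\mathfrak s$-module. Consequently
$$\mathfrak g=(\Pi\wedge F)\oplus\mathfrak g',\qquad F\subset R,\quad\mathfrak g'\subset\mathfrak{so}(R^\perp)\oplus\mathfrak{so}(R),$$
and $\mathfrak g'$ preserves $F$. The nondegenerate subspace $R\cap F^\perp$ is then $\mathfrak g$-invariant, so it is zero. Thus $\mathfrak g$ contains $\Pi\wedge R$, which generates $\Pi\wedge\Pi^\perp$.

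*Suppose the image does not contain $\mathfrak{sl}(\Pi)$.* Then at most one line of $\Pi$ is the kernel of a nonzero nilpotent element of the image.

For $x\in\Omega$ outside $\Pi$, let $f$ span $\Pi\cap x^\perp$. It gives a null line $\ell\subset T$ preserved by $\mathfrak g_x$. By Lemma 2, for every $y\in\Pi^\perp\cap x^\perp$ the algebra $\mathfrak g$ contains an element
$$f\wedge y+x\wedge w,\qquad w\perp x.$$
Both this element and $f\wedge y$ preserve $\Pi$, so $x\wedge w$ does too. This forces $w\in\Pi+\mathbb Rx$, and hence $x\wedge w$ is a multiple of $x\wedge f$.

Now $f\wedge y$ kills $\Pi$, while $x\wedge f$ acts on $\Pi$ as a nonzero nilpotent with kernel $\mathbb Rf$. Except for at most one line $\mathbb Rf$, the multiple must vanish, and $f\wedge(\Pi^\perp\cap x^\perp)\subset\mathfrak g$. As $x$ runs over $\Omega$, the line $\mathbb Rf$ takes infinitely many values. Two of these subspaces, for different lines, span $\Pi\wedge\Pi^\perp$ modulo its centre, and so generate it.

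### 9.4 An invariant null line

Assume that neither §9.2 nor §9.3 applies and that $\mathfrak g$ preserves a null line $\mathbb Re$. On a Minkowski region, that is, a component of $\{\langle x,e\rangle\ne0\}$, the algebra $\mathfrak g$ acts by infinitesimal similarities.

The algebra of their linear parts is transitive. It preserves no null line, since $\mathfrak g$ preserves no null plane. By Lemma 2 it contains $\mathfrak{so}(T)$. So $\mathfrak g$ contains either all translations or no nonzero translation.

In the second event $[\mathfrak g,\mathfrak g]\cong\mathfrak{so}(T)$ has a fixed point, by Whitehead's lemma. This point is unique, so $\mathfrak g$ fixes it. Together with $e$ it spans an invariant nondegenerate plane, which was excluded.

So $\mathfrak g$ contains the Poincaré algebra, and with it the Heisenberg algebra of $P(\mathbb R,0)$. This proves Proposition 5. QED

## 10 The models of the two isotropy axioms

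### 10.1 Proof of Theorem A

Lemma 1, Propositions 4 and 5, and Theorem D show that $\tilde M$ is in the list. We now show that a deck transformation $\tau\ne1$ contradicts Axiom 3. Note that $\mathfrak g_{\tau p}=\mathfrak g_p$ for all $p$.

*The Heisenberg case.* Here $\tau$ preserves $P(I,A)$ and permutes its fronts in increasing order. Take $p=(u_0,0,0)$ and write $\tau^kp=(u_k,v_k,x_k)$. Every $X_\xi$ with $\xi(u_0)=0$ vanishes at $\tau^kp$. Hence every such $\xi$ vanishes at $u_k$, and $x_k=0$.

If $u_1=u_0$, the distinct points $p$ and $\tau p$ lie on one null line, which projects to a causal loop.

Otherwise we may suppose $u_0<u_1<u_2$. As $u_1$ is conjugate to $u_0$, the index form
$$\int_{u_0}^{u_2}\big(|x'|^2-Ax\cdot x\big)\,du$$
is unbounded below on paths $x(u)$ vanishing at both ends. Choose a path for which it is less than $2v_2$. There is then a function $v(u)$, going from $0$ to $v_2$, with $2v'>|x'|^2-Ax\cdot x$. This gives a timelike curve from $p$ to $\tau^2p$, and hence a causal loop.

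*Case (ii).* The commutant of $\mathfrak{su}(1,k)$ in $\operatorname{End}V$ is $\mathbb C$. In suitable coordinates, therefore, $\tau(t,w)=(t+\varphi,e^{i\varphi}w)$ with $\varphi\ne0$ real. The points $p$ and $\tau p$ again lie on one null geodesic.

*Case (iii).* Let $w$ be the image of $p$ in the quadric. By Lemma 2 the only vectors of $s^\perp$ killed by $\mathfrak g_p$ are the multiples of $w$. So $\tau p$ lies over $\pm w$. In de Sitter spacetime this forces $\tau=-1$, which reverses the time orientation. In anti-de Sitter spacetime every timelike geodesic through $p$ meets all points over $\pm w$, and we obtain a causal loop.

*The converse.* The de Sitter and anti-de Sitter spacetimes satisfy Axiom 3, being regions of $\mathsf E$. Their isometries give Axiom 5.

On an extended plane wave the flows of $Z$, $X_\xi$ and $D$ are automorphisms, since by (3) they fix $\Lambda$ pointwise. At $(u,0,0)$ their linear isotropy contains $\mathfrak n_\ell$ and $1+S$, where $\ell=\mathbb RZ$ and $S$ is a boost along $\ell$. Every point of $P(I,A)$ is equivalent to such a point. At a restored point, (3) gives $\mathfrak n_\ell$ and $-1+S$, with $\ell$ tangent to $\Lambda$. So Axiom 5 holds.

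Along a causal curve in $P(I,A)$ the function $u$ is nondecreasing, and where it is constant $v$ increases. There is therefore no causal loop in $P(I,A)$, and there is none in $O_J\subset\mathsf E$. A future directed causal curve can leave $O_J$ only through the front $u=\sup J$, and it cannot recross that front. So Axiom 3 holds. QED

### 10.2 Proof of Theorem B

By Lemma 1 the cones are Lorentzian. The spacelike directions form a connected manifold, so the identity component of the stabilizer is transitive on them. If it had a proper nonzero invariant subspace in $T$, that subspace or its orthogonal complement would contain a spacelike direction, which is impossible.

By [DS/O01] the linear isotropy thus contains $\mathfrak{so}(T)$ at every point. This gives Axiom 5 and $W=0$. Under Axiom 3, Theorem A shows that $M=\tilde M$.

We go through §9 once more. Section 9.1 yields $\mathsf E$, and §9.2 yields de Sitter or anti-de Sitter spacetime. Section 9.3 cannot occur, as it gives an invariant null line in $T$. In §9.4, a null ray orthogonal to $e$ and different from $\pm e$ also has an invariant null line in $T$. The open set $\Omega$ avoids these rays, and hence also $\pm e$. So $M$ develops into one Minkowski region, on which $\mathfrak g$ is transitive, and $M$ is Minkowski spacetime.

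Conversely, these four spacetimes have no causal loops, and each has the connected Lorentz group in the linear isotropy of every point. QED

## 11 Energy conservation and the third model

### 11.1 Proof of Theorem C

The usual factorizations of Minkowski spacetime and of $\mathsf E$ satisfy Axioms 6 and 7. So does the restriction of the latter to anti-de Sitter spacetime. This third model is new to the list: it is contractible, unlike $\mathsf E$, and it is not globally hyperbolic, unlike Minkowski spacetime.

An automorphism of de Sitter or anti-de Sitter spacetime extends to $\mathsf E$ and preserves the boundary of the region. It therefore preserves $s^\perp$ and is an isometry. On the de Sitter quadric every Killing field is invariant under $w\mapsto-w$, which reverses the time orientation. No such field is everywhere future timelike, so Axiom 7 fails. With Theorem B, this proves the first assertion.

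For the second, take $P(\mathbb R,A)$ with $A=\operatorname{diag}(1,\mu,\dots,\mu)$ and $0\le\mu<1$. It satisfies Axioms 1, 2, 3 and 5. Its cones lie inside those of $P(\mathbb R,\mathrm{Id})$. By (2) with $\sigma=e^{iu}$, the Einstein time of the latter is
$$t=u+\operatorname{Arg}(1+|x|^2+2iv),$$
so $t$ increases strictly along causal curves.

The Killing field $\partial_u+\partial_v$ is timelike and complete, and $(\partial_u+\partial_v)t\ge1$. Each of its orbits thus crosses the acausal hypersurface $t=0$ once, transversally. Its flow gives Axioms 6 and 7.

Along a transversal null geodesic consider the operator $W(\cdot,\dot\gamma)\dot\gamma$ on $\dot\gamma^\perp/\dot\gamma$. Its extreme eigenvalues differ by $(1-\mu)\dot u^2$; along the other null geodesics it vanishes. The integral of the square root of this difference, from a point to its first conjugate point, is a conformal invariant. It equals $\pi\sqrt{1-\mu}$. These spacetimes are therefore pairwise nonisomorphic. QED

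### 11.2 Spatial homogeneity is not a corollary

Spatial homogeneity is among the principles that motivate the axioms, but in [Dai05, §3.8] it is presented as their consequence. It states that for any $x,x'\in\Sigma$ some automorphism takes $(t,x)$ to $(t,x')$ for all $t$.

In four-dimensional anti-de Sitter spacetime this fails for every factorization satisfying Axioms 6 and 7. If it held, the timelike Killing field $\partial_t$, written $w\mapsto Sw$ on the quadric, would have constant length. Then $S^2=-c$ with $c>0$ on the five-dimensional space $s^\perp$, which is impossible.

Hence, for $n=4$, the two-model statement becomes true when spatial homogeneity is added as an eighth axiom. The existence of a group of time translations, on which Segal bases energy conservation, does not replace that axiom.

## 12 A remaining question

Theorem A cannot hold as stated without strict convexity. A vector space with any constant homogeneous cone, the positive orthant for instance, satisfies Axioms 1, 2, 3, 5, 6 and 7. Which curved spacetimes with such cones obey the principle of relativity? We have not treated this question, nor that of dimension three, where the dimension count of §7.1 fails.
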